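\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Strict ergodicity for twist maps of the torus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every area-preserving $C^1$ twist map of $\T^2$ without periodic points is minimal and uniquely ergodic. Addas-Zanata and Lazaro Aguirre had obtained minimality when the invariant foliation of such a map is Lipschitz, and asked about the general case. We also answer their second question: the foliation exists for every non-wandering twist map whose vertical rotation set is a single irrational number.

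In the area-preserving case, the map is measurably isomorphic to a skew product of rotations. We show by examples that it need not be topologically conjugate to one, and that its foliation need not be Lipschitz.

\medskip

\noindent\textbf{Keywords:} twist maps, vertical rotation set, foliations, minimality, unique ergodicity.
\end{abstract}

\tableofcontents

\section{Introduction}

For an integer $\ell\neq0$ and an irrational number $\alpha$, the skew shift
\begin{equation}\label{aff}
A(x,y):=(x+\ell y,\;y+\alpha)
\end{equation}
is a twist map of the torus. It is minimal and uniquely ergodic \cite{Fu}, and all its orbits move vertically at mean speed $\alpha$. The question behind this work is:

\smallskip
$\bullet$ How much of the dynamics of $A$ is shared by every twist map with the same vertical rotation set?
\smallskip

Addas-Zanata and Lazaro Aguirre \cite{AL} recently proved that such a map, if it preserves area, has an invariant foliation by uniformly Lipschitz graphs. They also proved that it is minimal provided the foliation is Lipschitz in the transverse direction. In \cite[Section 1.2]{AL} they leave two questions open. Is the map always minimal? Does the foliation exist if the map is only assumed to be non-wandering? The first cannot be settled by the existence of an invariant foliation alone, since fibred torus homeomorphisms can be transitive without being minimal \cite{BCJL}.

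We answer both questions affirmatively, and obtain the following alternative.

\smallskip
\textbf{Classification Result.} \textit{An area-preserving $C^1$ twist diffeomorphism of the torus either has a periodic point, or is minimal and has Lebesgue measure as its only invariant probability.}
\smallskip

Minimality is derived in \cite{AL} from distality. We will see that these maps are not distal in general, so a different argument is needed. Ours counts how often orbits overtake each other, and proves unique ergodicity first.

\subsection{Notation and definitions}

\begin{description}
\item[(1)] We write $\T^d=\R^d/\Z^d$ and $\e(t)=\exp(2\pi i t)$. The coordinate projections are $p_1,p_2$. Functions and measures on $\T^d$ are identified with their periodic lifts. Integrals with no stated domain are taken over one period.

\item[(2)] A \emph{twist map} is a $C^1$ diffeomorphism $f$ of $\T^2$ homotopic to $(x,y)\mapsto(x+\ell y,y)$, $\ell\ne0$, whose lift $F:\R^2\to\R^2$ satisfies $\ell\,\partial_y(p_1F)>0$. After conjugating by $(x,y)\mapsto(-x,y)$ if necessary, we always assume $\ell>0$. We fix $F$ and constants $k,M>0$ with
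\begin{equation}\label{twist}
k\le\partial_y(p_1F)\le M,\qquad \partial_y(p_1F^{-1})\le-k,\qquad |\partial_x(p_1F^{\pm1})|\le M,
\end{equation}
and put $K:=M/k$. The orbit of $z=(x,y)$ is written $z_n=(x_n,y_n):=F^n(z)$.

\item[(3)] The \emph{vertical rotation set} $\rho_V(F)$ consists of all limits of sequences $(p_2F^{n_i}(z^i)-p_2(z^i))/n_i$, with $z^i\in\R^2$ and $n_i\to+\infty$. When $\rho_V(F)=\{\alpha\}$, a \emph{height function} is a continuous map $h:\R^2\to\R$ such that
\[
h\circ F=h+\alpha,\qquad h(z+(i,j))=h(z)+j\quad\text{for }(i,j)\in\Z^2.
\]
Then $h-p_2$ is periodic, hence bounded.

\item[(4)] A foliation by the graphs of periodic functions $\phi_c$ is \emph{Lipschitz}, in the sense of \cite{AL}, if the ratios $(\phi_c(x)-\phi_{c'}(x))/(\phi_c(x')-\phi_{c'}(x'))$, $c\neq c'$, are uniformly bounded.

\item[(5)] For a measurable $\rho:\T^1\to\T^1$, we set $T_\rho(\theta,c):=(\theta+\rho(c),c+\alpha)$. A homeomorphism $f$ is \emph{distal} if $\inf_n d(f^n(z),f^n(z'))>0$ whenever $z\ne z'$. If $\rho$ is continuous, $T_\rho$ is a distal homeomorphism.
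\end{description}

\subsection{Main results}

The first theorem assumes nothing about invariant measures or recurrence.

\begin{main}\label{thmA}
Let $f$ be a twist map with $\rho_V(F)=\{\alpha\}$, $\alpha\notin\Q$. There are a height function $h$ and $1$-periodic $K$-Lipschitz functions $\phi_c\le\phi_c^+$, $c\in\R$, such that
\[
h^{-1}(c)=\{(x,y):\phi_c(x)\le y\le\phi_c^+(x)\}.
\]
The map $F$ sends the graphs of $\phi_c$ and $\phi_c^+$ onto those of $\phi_{c+\alpha}$ and $\phi_{c+\alpha}^+$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is non-wandering;
\item[(b)] $\phi_c=\phi_c^+$ for every $c$;
\item[(c)] $f$ is topologically transitive.
\end{enumerate}
When they hold, the graphs of the $\phi_c$ form an invariant foliation. It is the only invariant foliation by graphs of continuous periodic functions.
\end{main}

The next theorem is our main result.

\begin{main}\label{thmB}
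Under the hypotheses of Theorem~\ref{thmA}, suppose that $f$ preserves a probability $m$ that is absolutely continuous with respect to $\Leb$. Then:
\begin{enumerate}
\item[(1)] $m$ is the only invariant probability of $f$. In particular, $f$ is minimal if $m$ has full support.
\item[(2)] $(f,m)$ is measurably isomorphic to $(T_\rho,\Leb)$ for some measurable $\rho$.
\end{enumerate}
If $m=\Leb$, then in addition:
\begin{enumerate}
\item[(3)] $c\mapsto\phi_c(x)$ is absolutely continuous for almost every $x$, and $\partial_c\phi\in L^3(\T^2)$.
\item[(4)] $\int(u\circ f^n)\,\overline v\,d\Leb\to0$ as $n\to\infty$, for all $u,v\in L^2(\T^2)$ such that $u$ is orthogonal to the functions of $h \bmod 1$.
\end{enumerate}
\end{main}

\textit{Proof of the Classification Result.} An area-preserving twist map without periodic points has a single irrational number as its vertical rotation set \cite[Section 1.2]{AL}. Apply Theorem~\ref{thmB} with $m=\Leb$. $\Box$

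\smallskip
By analogy with Denjoy's theorem, one would like the isomorphism in (2) to be a homeomorphism. This is false, even near the skew shift.

\begin{main}\label{thmC}
For every $\ell\geq1$ and $\alpha\notin\Q$, every $C^1$ neighbourhood of $A$ contains an area-preserving twist map $f$ with $\rho_V(F)=\{\alpha\}$ that is not distal. In particular, $f$ is not topologically conjugate to any $T_\rho$ with $\rho$ continuous, and its invariant foliation is not Lipschitz.
\end{main}

\begin{remark}
The hypothesis on $m$ cannot be dropped from the first assertion of Theorem~\ref{thmB}. Consider the cocycle $y\mapsto R_{2\pi y}\operatorname{diag}(2,1/2)$ over $y\mapsto y+\alpha$, where $R_t$ is the rotation by the angle $t$. Its projective action is an analytic twist map with rotation set $\{\alpha\}$. Its Lyapunov exponent is positive \cite{He}, so its two Oseledets graphs carry different invariant measures.

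We leave two questions open. We do not know whether the non-wandering maps of Theorem~\ref{thmA} are always minimal. We also do not know whether Theorem~\ref{thmC} has a $C^\infty$ version.
\end{remark}

Several ingredients come from earlier work. Our starting point is the bounded deviations theorem of \cite{AL}, together with the circle factor of J\"ager and Tal \cite{JT}, which Corr\^ea and Kocsard \cite{CK} obtained without area preservation. The comparison of an orbit with one of its near returns, used in Lemma~\ref{drift}, appears in \cite{CK}. That paper also identifies the wandering set with the union of the interiors of the fibres. What is new in Theorem~\ref{thmA} is that the fibres are bounded by graphs. The fact that two orbits of a twist map turn around each other in one direction only is classical; see \cite{An,LC}.

Arnaud and Zavidovique \cite{AZ} study annulus twist maps that preserve each leaf of a foliation. They use the distribution functions of invariant measures on the leaves, and the areas of small triangles between two leaves. Section 3.2 uses analogous objects when the leaves are permuted. Its last steps adapt the theory of the maps $T_\rho$ developed in \cite{Anz,Fu,ILR}, where $\rho$ is regular; our $\rho$ is only measurable. For projective actions of $C^{1+\eps}$ monotonic $SL(2,\R)$ cocycles, minimality is due to Avila and Krikorian \cite{AK}. The examples of Theorem~\ref{thmC} are built by successive conjugations, in the manner of Anosov and Katok \cite{AKa}.

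Section 2 prepares a convenient height function and the other tools. Section 3 proves the three theorems in order. The key estimate is Proposition~\ref{ac}.

\section{Preliminaries and additional results}

Until Section 3.3, $f$ is a twist map with $\rho_V(F)=\{\alpha\}$ and $\alpha\notin\Q$.

\subsection{The circle factor}

We use the following two theorems.

\begin{theorem}[{\cite[Theorem 3.1]{AL}}]\label{bd}
If a twist map has $\rho_V(F)=\{\alpha\}$ with $\alpha\notin\Q$, then
\[
\sup_{z\in\R^2,\,n\in\Z}|p_2F^n(z)-p_2(z)-n\alpha|<\infty.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{CK}}]\label{factor}
Suppose that a torus homeomorphism homotopic to a nontrivial Dehn twist has a lift satisfying this bound, with $\alpha\notin\Q$. Then it is semi-conjugate to the circle rotation by $\alpha$.
\end{theorem}

For area-preserving maps, Theorem~\ref{factor} is already contained in \cite[Theorem 3.3]{JT}.

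A lift $h_0$ of the semi-conjugacy satisfies $h_0(z+(i,j))=h_0(z)+ai+bj$ and $h_0\circ F=h_0+\alpha+d$, for some integers $a,b,d$. Since $F(z+(0,1))=F(z)+(\ell,1)$, we have $a=0$. Thus $h_0-bp_2$ is bounded, which gives $b\alpha=\alpha+d$. Hence $b=1$ and $d=0$, and $h_0$ is a height function.

Call a path $\gamma:[0,\infty[\,\to\R^2$ \emph{descending} if $p_2\gamma\to-\infty$, and \emph{ascending} if $p_2\gamma\to+\infty$.

\begin{lemma}\label{conn}
There is a height function $h$ for which all the sets $U_r^-:=\{h<r\}$ and $U_r^+:=\{h>r\}$ are connected.
\end{lemma}

\begin{proof}
Let $h_1(z)$ be the infimum of $\sup_\gamma h_0$ over the descending paths $\gamma$ from $z$. Then $h_0\le h_1<\infty$. Adding a segment at the start of a path gives
\[
h_1(z')\le\max\{h_1(z),\max_{[z,z']}h_0\}.
\]
So $|h_1(z)-h_1(z')|$ is at most the oscillation of $h_0$ on $[z,z']$, and $h_1$ is continuous. Descending paths are preserved by $F^{\pm1}$ and by integer translations, so $h_1$ is a height function. If $\sup_\gamma h_0<r$, then $h_1<r$ along $\gamma$. As $\{h_1<r\}$ contains a lower half-plane, it is therefore connected.

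Now let $h(z)$ be the supremum of $\inf_\gamma h_1$ over the ascending paths from $z$. In the same way, $h\le h_1$ is a height function, each $U_r^+$ is connected, and
\[
h(z')\ge\min\{h(z),\min_{[z,z']}h_1\}.
\]
This inequality shows that $h$ is constant on every disc on which $\sup h<\inf h_1$. So $h$ is locally constant on $\{h<h_1\}$.

Given $z\in U_r^-$, move vertically down until the first point where $h=h_1$. Along the way $h$ is constant, and since $h\to-\infty$, such a point exists. It belongs to the connected set $\{h_1<r\}\subset U_r^-$. Hence $U_r^-$ is connected.
\end{proof}

We fix this $h$ from now on.

\begin{lemma}\label{access}
For each $\delta>0$ there is $R=R(\delta)$ with the following property. From every point $z$ start a descending path in $U^-_{h(z)+\delta}$ and an ascending path in $U^+_{h(z)-\delta}$, along both of which $|p_1-p_1(z)|\le R$.
\end{lemma}

\begin{proof}
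Fix $z^*\in[0,1]^2$. The connected open set $U^-_{h(z^*)+\delta/2}$ contains a lower half-plane, so it contains an eventually vertical descending path from $z^*$. Preceded by a segment, this path serves for every $z$ in a disc around $z^*$ on which $|h-h(z^*)|<\delta/2$. Compactness and periodicity give a uniform $R$. Ascending paths are treated in the same way.
\end{proof}

\subsection{Angles between orbits}

An \emph{angle} of a pair $z\ne z'$ is a number $\theta$ such that $z'-z=|z'-z|(\sin\theta,\cos\theta)$. The triples $(z,z',\theta)$ form the universal cover, homeomorphic to $\R^2\times\,]0,\infty[\,\times\R$, of the space of pairs of distinct points. Let $\Sigma_j:=\{\theta=j\pi\}$.

If $z'$ is vertically above $z$, then $F(z')$ is to the right of $F(z)$. As $\Sigma_0$ is connected, $F\times F$ has a unique lift $\mathbf F$ with $\mathbf F(\Sigma_0)\subset\{0<\theta<\pi\}$.

\begin{lemma}\label{wall}
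For every $j\in\Z$, we have $\mathbf F(\{\theta\ge j\pi\})\subset\{\theta>j\pi\}$.
\end{lemma}

\begin{proof}
Put $\sigma(z,z',\theta):=(z',z,\theta+\pi)$. Since $F$ preserves orientation, $\mathbf F$ commutes with the deck transformation $\sigma^2$. The map $\mathbf F\sigma\mathbf F^{-1}$ lifts the exchange of the two points, so it is an odd power of $\sigma$. Its square is $\sigma^2$, so it equals $\sigma$. It follows that $\mathbf F(\Sigma_j)\subset\{j\pi<\theta<(j+1)\pi\}$ for all $j$.

The connected set $\mathbf F^{-1}(\{\theta\le j\pi\})$ therefore avoids $\Sigma_j$ and contains $\Sigma_{j-1}$. Hence it lies in $\{\theta<j\pi\}$.
\end{proof}

\subsection{The maximal function}

For $v\in L^1(\T^2)$, set
\[
\mathcal Mv(x,c):=\sup_{r>0}\frac1r\int_x^{x+r}|v(s,c)|\,ds.
\]
The Hardy--Littlewood inequalities, applied for each $c$, give an absolute constant $C$ such that, on $\T^2$,
\begin{equation}\label{HL}
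\Leb\{\mathcal Mv>\eta\}\le C\|v\|_1/\eta,\qquad\|\mathcal Mv\|_3\le C\|v\|_3.
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thmA}}

\emph{Sketch of the proof.} Two points at different heights have a well-defined real angle. Along their orbits it can cross multiples of $\pi$ in one direction only. It lies in $]-\pi,0[$ in the distant past and in $]0,\pi[$ in the distant future. So it never equals $\pm\pi$, which means that $h$ is monotone on verticals.

\subsubsection{Pairs of points at different heights}

Let
\[
\Omega:=\{(z,z'):h(z)<h(z')\}=\bigcup_r U_r^-\times U_r^+.
\]
This set is invariant under $F\times F$.

\begin{lemma}\label{angle}
There is a continuous choice of angle $\Theta:\Omega\to\R$ with the following properties.
\begin{enumerate}
\item[(1)] $\mathbf F(z,z',\Theta(z,z'))=(z_1,z_1',\Theta(z_1,z_1'))$.
\item[(2)] Let $R=R(\delta)$, where $2\delta=h(z')-h(z)$. If $x'-x>2R$, then $0<\Theta(z,z')<\pi$. If $x'-x<-2R$, then $-\pi<\Theta(z,z')<0$.
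\end{enumerate}
\end{lemma}

\begin{proof}
The sets $U_r^\pm$ are disjoint, connected, open and unbounded. So a loop in one of them has winding number zero around each point of the other. Hence a continuous angle exists on $U_r^-\times U_r^+$. With $C_0:=\sup|h-p_2|$, we normalize it to take values in $]-\pi/2,\pi/2[$ on the convex subset
\[
Q_r:=\{y<r-C_0\}\times\{y'>r+C_0\}.
\]
For $r<r'$, the two domains intersect in $U_r^-\times U_{r'}^+$. This set is connected and meets $Q_r\cap Q_{r'}$, so the two choices agree. This defines $\Theta$ and also shows that $\Omega$ is connected.

By connectedness, the angles on the two sides of (1) differ by a constant multiple of $2\pi$. For $z=(0,-t)$ and $z'=(0,t)$ with $t$ large, they lie in $]0,\pi[$ and $]-\pi/2,\pi/2[$ respectively. So the constant is zero.

For (2), put $r=h(z)+\delta$, and move $z$ down and $z'$ up along the paths of Lemma~\ref{access}. The pair stays in $U_r^-\times U_r^+$ and eventually enters $Q_r$. The two points are never on the same vertical, so $\Theta$ does not cross $\pi\Z$. The claim follows.
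\end{proof}

For $(z,z')\in\Omega$, write $\Theta_n:=\Theta(z_n,z_n')$. By Lemmas~\ref{wall} and~\ref{angle},
\begin{equation}\label{mono}
\Theta_n\ge j\pi\ \Longrightarrow\ \Theta_{n+1}>j\pi\qquad(j,n\in\Z).
\end{equation}
The constant $R$ of Lemma~\ref{angle} is the same for all the pairs $(z_n,z'_n)$.

\begin{lemma}\label{drift}
If $h(z)<h(z')$, then $x_n'-x_n\to\pm\infty$ as $n\to\pm\infty$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{oneside}
\inf_{n\ge0}(x_n'-x_n)>-\infty,\qquad\sup_{n\le0}(x_n'-x_n)<+\infty.
\end{equation}
Translating $z'$ horizontally by an integer, we may assume $x'-x>2R$. Then $\Theta_n>0$ for all $n\ge0$ by \eqref{mono}, which rules out $x_n'-x_n<-2R$. For the second bound, translate so that $x'-x<-2R$. Then $\Theta_n<0$ for all $n\le0$, which rules out $x'_n-x_n>2R$.

Now choose a point $u$ with $h(z)<h(u)<h(z')$, and integers $q\ge1$ and $p$ with $0<q\alpha-p<h(z')-h(u)$. The point $u':=F^q(u)-(0,p)$ satisfies $h(u')<h(z')$ and $F^n(u')=F^{n+q}(u)-(n\ell p,p)$. For $n\in\Z$,
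\[
p_1F^{n+1}(u)-p_1F^n(u)=\ell\,p_2F^n(u)+O(1)=\ell n\alpha+O(1).
\]
Adding $q$ consecutive terms, we get
\[
p_1F^n(u')-p_1F^n(u)=\ell n(q\alpha-p)+O(1).
\]
Combine this with \eqref{oneside} for the pairs $(z,u)$ and $(u',z')$.
\end{proof}

\begin{proposition}\label{cone}
If $h(z)<h(z')$, then $y'-y>-K|x'-x|$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{angle} and~\ref{drift}, $|\Theta_n|<\pi$ for all large $|n|$. By \eqref{mono}, the same holds for every $n$. Using \eqref{mono} with $j=0$, we conclude that
\[
x'\ge x\ \Longrightarrow\ x_1'>x_1,\qquad\qquad x'\le x\ \Longrightarrow\ x'_{-1}<x_{-1}.
\]
Suppose that $y-y'\ge K|x'-x|$. Then \eqref{twist} gives
\[
x_1'-x_1\le M|x'-x|-k(y-y')\le0,\qquad x'_{-1}-x_{-1}\ge k(y-y')-M|x'-x|\ge0.
\]
This contradicts one of the two implications.
\end{proof}

\subsubsection{Conclusion of the proof of Theorem~\ref{thmA}}

Taking $x'=x$ in Proposition~\ref{cone}, we see that $h$ is non-decreasing on verticals. So $h^{-1}(c)$ meets the vertical over $x$ in a compact interval $[\phi_c(x),\phi_c^+(x)]$, which is $1$-periodic in $x$. Apply the proposition to $z=(x,\phi_c(x)-\eta)$ and $z'=(x',\phi_c(x'))$, and let $\eta\downarrow0$. We obtain $\phi_c(x')-\phi_c(x)\ge-K|x'-x|$ for all $x,x'$, so $\phi_c$ is $K$-Lipschitz. The same argument applies to $\phi_c^+$. The two graphs are the boundaries of $U_c^-$ and $U_c^+$, and $F(U_c^\pm)=U_{c+\alpha}^\pm$.

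If $\phi_c\ne\phi_c^+$, the fibre $h^{-1}(c)$ has nonempty interior. This interior projects to a wandering set because $\alpha$ is irrational. Thus (a) implies (b). Clearly (c) implies (a).

Assume (b). Then $(x,y)\mapsto(x,h(x,y))$ induces a continuous bijection of $\T^2$, hence a homeomorphism, so the graphs form a foliation. In the coordinates $(x,c)$, two given nonempty open sets contain vertical arcs $\{x\}\times I$ and $\{x'\}\times J$, where $I$ is compact and nontrivial, $J$ is open, and $|I|<|J|$. For infinitely many $n>0$ we have $I+n\alpha\subset J \bmod 1$. By Lemma~\ref{drift}, for large such $n$ the $n$-th image of the first arc has horizontal width greater than $1$. It therefore meets the second arc. This proves (c).

Finally, consider any invariant foliation by graphs of continuous periodic functions. In the $x$-coordinate, $F$ maps each lifted leaf to the next one by a lift of a circle homeomorphism. So $x'_n-x_n$ is bounded whenever $z$ and $z'$ are on the same lifted leaf. By Lemma~\ref{drift}, $h$ is constant on the leaves. Under (b), the leaves are therefore the fibres of $h$. \qed

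\subsection{Proof of Theorem~\ref{thmB}}

\emph{Sketch of the proof.} The mean rate at which orbits of height $c+\eps$ overtake orbits of height $c$ is exactly $\ell\eps$. On the other hand, the twist condition forces much overtaking wherever nearby leaves are far apart. Comparing these facts, we find that the conditional measures of $m$ on the leaves are absolutely continuous. Their distribution functions carry $f$ to a skew product $T_\rho$. This skew product retains enough shear to exclude any other invariant measure.

\subsubsection{The overtaking identity}

Call $c$ \emph{thin} if $\phi_c=\phi_c^+$. The other fibres have disjoint nonempty interiors, so they are countable in number. Every invariant probability projects under $h \bmod 1$ to Lebesgue measure, so it is carried by the thin fibres. On these we use the coordinates $(x,c)$, where $c=h(x,y)$ and $y=\phi_c(x)$. The map $F$ becomes
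\[
G(x,c)=(g_c(x),c+\alpha),\qquad g_c(x):=p_1F(x,\phi_c(x)).
\]
Each $g_c$ is an increasing homeomorphism of $\R$, with $g_c(x+1)=g_c(x)+1$ and $g_{c+1}=g_c+\ell$. By the twist condition, $g_c(x)$ is strictly increasing in $c$.

Let $\mu=\int\mu_c\,dc$ be the measure $m$ in these coordinates. Each $\mu_c$ is a periodic measure on $\R$ of mass $1$ per period, and $(g_c)_*\mu_c=\mu_{c+\alpha}$ for almost every $c$. Let $H_c$ be defined by $H_c(0)=0$ and $H_c(b)-H_c(a)=\mu_c(]a,b])$ for $a<b$. Then, for almost every $c$ and all $x$,
\begin{equation}\label{conj}
H_{c+\alpha}(g_c(x))=H_c(x)+\rho(c),\qquad\text{where }\rho(c):=H_{c+\alpha}(g_c(0)).
\end{equation}
We have $|H_c(x)-x|\le1$. So $\rho$ is locally bounded, and $\rho(c+1)=\rho(c)+\ell$.

For $\eps>0$, define the bounded $\Z^2$-periodic functions
\[
P_\eps(x,c):=\mu_{c+\eps+\alpha}\bigl(\,]g_c(x),g_{c+\eps}(x)]\,\bigr),\qquad D_\eps(x,c):=H_{c+\eps}(x)-H_c(x).
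\]
Subtracting \eqref{conj} at $c$ from \eqref{conj} at $c+\eps$ gives
\begin{equation}\label{cob}
\rho(c+\eps)-\rho(c)=P_\eps(x,c)+D_\eps(G(x,c))-D_\eps(x,c).
\end{equation}
We integrate against the invariant probability $\mu$ and obtain, for every $\eps>0$,
\begin{equation}\label{count}
\int P_\eps\,d\mu=\int_0^1\bigl(\rho(c+\eps)-\rho(c)\bigr)\,dc=\ell\eps.
\end{equation}

\subsubsection{Absolute continuity of the foliation}

Let $\omega$ be the density of $m$. As $h$ is monotone on verticals, $\partial_yh$ exists and is finite Lebesgue almost everywhere.

\begin{proposition}\label{ac}
We have
\begin{equation}\label{key}
\int\frac{\omega}{(\partial_yh)^2}\,dm\le\frac{9K\ell}2.
\end{equation}
Moreover, $\mu=w\,dx\,dc$ for some $w\in L^1(\T^2)$, and for $\mu$-almost every $(x,c)$,
\begin{equation}\label{deriv}
\lim_{\delta\downarrow0}\frac{\phi_{c+\delta}(x)-\phi_c(x)}\delta=\frac1{\partial_yh(x,\phi_c(x))}\in\,]0,\infty[.
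\end{equation}
\end{proposition}

\begin{proof}
Let $z=(x,y)$ have thin height $c$. Consider the set of slightly higher points that overtake $z$ in one step:
\[
\Delta_\delta(z):=\{z'\in\R^2:\ c<h(z')<c+\delta,\ \ x'\le x,\ \ x_1'>x_1\}.
\]
Its slice at height $c+\eps$ is mapped by $g_{c+\eps}$ onto $]g_c(x),g_{c+\eps}(x)]$. Hence $m(\Delta_\delta(z))=\int_0^\delta P_\eps(x,c)\,d\eps$, and \eqref{count} yields
\begin{equation}\label{tri}
\int m(\Delta_\delta(z))\,dm(z)=\ell\delta^2/2.
\end{equation}

Put $W=W_\delta(z):=\phi_{c+\delta}(x)-\phi_c(x)$. We claim that $\Delta_\delta(z)$ contains the rectangle
\[
B_\delta(z):=\Bigl\{(x-s,y+t):\ 0<s<\frac W{3K},\ \ \frac W3<t<\frac{2W}3\Bigr\}.
\]
Indeed, for $z'=(x-s,y+t)$ in it,
\[
\phi_c(x-s)\le y+Ks<y+t<y+W-Ks\le\phi_{c+\delta}(x-s).
\]
As $c$ is thin, this means that $c<h(z')<c+\delta$. Also $x_1'-x_1\ge kt-Ms>0$ by \eqref{twist}. This proves the claim.

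Since $c$ is thin, $W\to0$ as $\delta\to0$. Since $h(x,y+W)-h(x,y)=\delta$, we have $\delta/W\to\partial_yh(z)$ whenever this derivative exists. The rectangle has area $W^2/(9K)$ and lies within distance $O(W)$ of $z$. By the Lebesgue differentiation theorem, for $m$-almost every $z$,
\[
\frac{m(B_\delta(z))}{\delta^2}\longrightarrow\frac{\omega(z)}{9K\,(\partial_yh(z))^2}\in\,]0,\infty].
\]
Fatou's lemma and \eqref{tri} now give \eqref{key}. In particular $\partial_yh>0$ almost everywhere for $m$, and \eqref{deriv} follows.

Let $N$ be a Borel set of zero area in the $(x,c)$-plane, with vertical sections $N_x$. For almost every $x$, monotonicity gives
\[
\int_\R\mathbf 1_{N_x}(h(x,y))\,\partial_yh(x,y)\,dy\le\Leb(N_x)=0.
\]
So $\partial_yh$ vanishes Lebesgue almost everywhere on $\{(x,y):(x,h(x,y))\in N\}$. This set is therefore $m$-null, that is, $\mu(N)=0$.
\end{proof}

Thus $\mu_c=w(\cdot,c)\,dx$ for almost every $c$.

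\begin{proof}[Proof of item (3)]
If $m=\Leb$, then $f$ is non-wandering and every $c$ is thin. The disintegration of $\mu$ along the vertical over $x$ is the Stieltjes measure of $c\mapsto\phi_c(x)$. For almost every $x$, this measure must equal $w(x,c)\,dc$. So $c\mapsto\phi_c(x)$ is absolutely continuous, with derivative $w$. By \eqref{deriv} and \eqref{key},
\[
\int w^3\,dx\,dc=\int w^2\,d\mu=\int(\partial_yh)^{-2}\,d\Leb\le9K\ell/2.\qedhere
\]
\end{proof}

\subsubsection{The shear of the skew product}

We return to a general absolutely continuous $m$.

\begin{lemma}\label{rate}
As $\eps\to0$, $P_\eps/\eps$ converges in $\mu$-measure to a function $\tau>0$, and $\lambda:=\int\tau\,d\mu\le\ell$. If $m=\Leb$, then $\lambda=\ell$.
\end{lemma}

\begin{proof}
Write $P_\eps/\eps=L_\eps V_\eps$, where $L_\eps(x,c):=(g_{c+\eps}(x)-g_c(x))/\eps$ and $V_\eps(x,c)$ is the mean of $w(\cdot,c+\alpha+\eps)$ over $[g_c(x),g_{c+\eps}(x)]$. By \eqref{deriv} and \eqref{twist}, $L_\eps$ has a finite positive limit $\mu$-almost everywhere.

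We show that $V_\eps\to w\circ G$ in $\mu$-measure. Take a continuous $v$ close to $w$ in $L^1(\T^2)$. The corresponding means of $v$ converge almost everywhere to $v\circ G$. They differ from $V_\eps$ by at most
\[
\mathcal M(w-v)\bigl(G(x,c)+(0,\eps)\bigr).
\]
The measure $\mu$ is $G$-invariant and absolutely continuous. So, by \eqref{HL}, this error is small in $\mu$-measure, uniformly in $\eps$, once $\|w-v\|_1$ is small. The same is true of $|w-v|\circ G$. This proves the convergence.

As $w\circ G>0$ almost everywhere for $\mu$, the limit $\tau$ is positive. Fatou's lemma and \eqref{count} give $\lambda\le\ell$.

Suppose that $m=\Leb$. Norms below refer to $dx\,dc$. By item (3),
\[
L_\eps\le\frac M\eps\int_0^\eps w(x,c+s)\,ds,\qquad\text{so}\qquad\|L_\eps\|_3\le M\|w\|_3.
\]
Also $V_\eps\le\mathcal Mw(g_c(x),c+\alpha+\eps)$, and $g_c^{-1}(x)=p_1F^{-1}(x,\phi_{c+\alpha}(x))$ is Lipschitz in $x$, uniformly in $c$. By \eqref{HL}, $\|V_\eps\|_3$ is bounded too. For any Borel set $E\subset\T^2$, H\"older's inequality gives
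\[
\int_E\frac{P_\eps}\eps\,d\mu\le\|L_\eps\|_3\,\|V_\eps\|_3\Bigl(\int_Ew^2\,d\mu\Bigr)^{1/3}.
\]
Since $w^2\in L^1(\mu)$, the family $P_\eps/\eps$ is uniformly integrable. It therefore converges in $L^1(\mu)$, and $\lambda=\ell$ by \eqref{count}.
\end{proof}

Let $\rho_n(c):=\sum_{i=0}^{n-1}\rho(c+i\alpha)$.

\begin{lemma}\label{shear}
Fix $t>0$. There are functions $E_n\ge0$ on $\T^1$, with $\int E_n\to t(\ell-\lambda)$, such that
\[
\rho_n(c+t/n)-\rho_n(c)-t\lambda-E_n(c)\longrightarrow0\quad\text{in }L^1(\T^1).
\]
\end{lemma}

\begin{proof}
For a function $v$ on $\T^2$, write $\langle v\rangle(c):=\int v(x,c)\,d\mu_c(x)$. Put $\eps=t/n$. Integrate \eqref{cob} against $\mu_c$ and sum along the orbit of $c$:
\begin{equation}\label{sum}
\rho_n(c+\eps)-\rho_n(c)=\frac tn\sum_{i=0}^{n-1}\langle P_\eps/\eps\rangle(c+i\alpha)+\langle D_\eps\rangle(c+n\alpha)-\langle D_\eps\rangle(c).
\end{equation}
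We have $\sup_x|D_\eps(x,c)|\le\int|w(x,c+\eps)-w(x,c)|\,dx$. Translations are continuous in $L^1(\T^2)$, so the last two terms of \eqref{sum} tend to $0$ in $L^1$.

Decompose
\[
P_\eps/\eps=\tau+(P_\eps/\eps-\tau)_+-(\tau-P_\eps/\eps)_+.
\]
The last term is dominated by $\tau$ and tends to zero in measure, hence in $L^1(\mu)$. By \eqref{count}, the integral of the middle term then tends to $\ell-\lambda$. Let $E_n$ be the contribution of the middle term to \eqref{sum}. The contribution of $\tau$ tends to $t\lambda$ in $L^1$, by the ergodic theorem for the rotation by $\alpha$.
\end{proof}

\begin{lemma}\label{nocob}
Let $j\in\Z\setminus\{0\}$. If $\psi:\T^1\to\mathbb C$ is measurable and $\psi(c+\alpha)=\e(j\rho(c))\psi(c)$ almost everywhere, then $\psi=0$ almost everywhere.
\end{lemma}

\begin{proof}
The function $|\psi|$ is invariant, hence constant. If it is not zero, we may assume $|\psi|=1$. Then
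\[
\e\bigl(j(\rho_n(c+\eps)-\rho_n(c))\bigr)=\frac{\psi(c+n\alpha+\eps)}{\psi(c+n\alpha)}\cdot\frac{\psi(c)}{\psi(c+\eps)}.
\]
The $L^1$ distance from this function to $1$ is at most $2\|\psi(\cdot+\eps)-\psi\|_1$, for every $n$.

Take $t=1/(4|j|\ell)$ and $\eps=t/n$. By Lemma~\ref{shear}, $\e(j(t\lambda+E_n))\to1$ in measure. But for large $n$ we have $\int E_n\le t\ell$, so $E_n\le2t\ell$ on a set of measure at least $1/2$. On this set
\[
0<\frac\lambda{4\ell}\le|j|(t\lambda+E_n)\le\frac34,
\]
a contradiction.
\end{proof}

\subsubsection{Conclusion of the proof of Theorem~\ref{thmB}}

\emph{Item (2).} For almost every $c$, the function $H_c$ is continuous and sends $\mu_c$ to Lebesgue measure. It is injective outside countably many $\mu_c$-null intervals. By \eqref{conj}, the map $(x,c)\mapsto(H_c(x),c)$ is thus an isomorphism from $(G,\mu)$ to $(T_\rho,\Leb)$.

\smallskip
\emph{Item (1).} Let $\nu=\int\nu_c\,dc$ be any invariant probability, written in the coordinates $(x,c)$. For $j\ne0$, put
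\[
\psi_j(c):=\int\e(jH_c(x))\,d\nu_c(x).
\]
By invariance and \eqref{conj}, $\psi_j$ solves the equation of Lemma~\ref{nocob}, so it vanishes. Hence $H_c$ sends $\nu_c$ to Lebesgue measure for almost every $c$.

For such $c$, each level set of $H_c$ is $\nu_c$-null. An interval $[a,b]$ differs from $H_c^{-1}([H_c(a),H_c(b)])$ only within two level sets. Therefore
\[
\nu_c([a,b])=H_c(b)-H_c(a)=\mu_c([a,b]),
\]
and $\nu=\mu$. Every nonempty compact invariant set carries an invariant probability, so it contains the support of $m$. If this support is $\T^2$, then $f$ is minimal.

\smallskip
\emph{Item (4).} By (2) and density, it suffices to show that
\[
I_n:=\int\e(j\rho_n(c))\,\psi(c+n\alpha)\,\overline{\psi^*(c)}\,dc\longrightarrow0
\]
for $j\neq0$ and continuous $\psi,\psi^*$. Here $\lambda=\ell$, so Lemma~\ref{shear} says that $\rho_n(c+t/n)-\rho_n(c)\to t\ell$ in $L^1$. The substitution $c\mapsto c+t/n$ gives $I_n=\e(jt\ell)I_n+o(1)$. For $t=1/(2|j|\ell)$ this reads $I_n=-I_n+o(1)$. \qed

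\subsection{Proof of Theorem~\ref{thmC}}

\emph{Sketch of the proof.} We conjugate $A$ infinitely many times. The $n$-th conjugacy makes a fixed horizontal segment slightly shorter in the distant future, by a factor $1-O(1/n)$. It changes the map by $O(1/n)$ in the $C^1$ norm. These changes are not summable, but we place them on disjoint sets, so the maps converge. The length of the segment is then not bounded away from zero along its orbit.

\subsubsection{The conjugacies}

Fix a smooth function $\chi(u,v)$ with compact support in $]-2,2[\,\times\,]-1,1[$, equal to $uv$ near $[-1,1]\times\{0\}$. Let $\zeta^s$ be the area-preserving flow of $(\partial_v\chi,-\partial_u\chi)$. Then
\[
\zeta^s(u,0)=(e^su,0)\ \text{ if }|u|,|e^su|\le1,\qquad\|\zeta^s-\mathrm{id}\|_{C^1}\le C|s|\ \text{ if }|s|\le1.
\]
In this subsection, $C$ denotes constants that depend only on $\chi$ and $\ell$.

Fix an integer $n_0\ge20$. Put $a_n:=(n+n_0)^{-2}$ for $n\ge0$, and $\delta_n:=\log(a_{n-1}/a_n)$ for $n\ge1$. Then
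\[
\sum_{n\ge0}a_n\le1/19,\qquad0<\delta_n\le2/n_0,\qquad\delta_n\to0.
\]

We construct by induction finite unions $Z_n$ of closed horizontal strips, of area at most $2a_{n-1}$, and smooth area-preserving diffeomorphisms $\kappa_n$ supported in $Z_n$. Write $Z_{<n}:=Z_1\cup\dots\cup Z_{n-1}$. This set has area less than $1/8$, and it is empty for $n=1$.

At step $n$, take a large denominator $q$ of a continued fraction convergent of $\alpha$. Then $\operatorname{dist}(j\alpha,\Z)>1/(2q)$ for $0<j<q$. Put $N:=\lfloor(q-1)/2\rfloor$ and $\eps_n:=a_{n-1}/q$. The strips
\[
S_t:=\T^1\times[t\alpha-\eps_n,\,t\alpha+\eps_n]=A^t(S_0),\qquad|t|\le N,
\]
are pairwise disjoint. Their union $Z_n$ has area at most $2a_{n-1}$.

Call an integer $t\in[-N,N[$ \emph{good} if $S_t\cup S_{t+1}$ is disjoint from $Z_{<n}$. The projection of $Z_{<n}$ to the $y$-circle has a neighbourhood made of finitely many arcs of total length less than $1/8$. For large $q$, the time $t$ is good whenever $t\alpha$ and $(t+1)\alpha$ avoid this neighbourhood. By equidistribution, we can choose $q$ so large that each of $[-N,0[$ and $[0,N[$ contains at least $N/2$ good times.

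We may then choose numbers $\lambda_t\in[0,1]$, $|t|\le N$, such that
\[
\lambda_0=1,\qquad\lambda_{\pm N}=0,\qquad|\lambda_{t+1}-\lambda_t|\le2/N,\qquad\lambda_{t+1}=\lambda_t\ \text{ unless $t$ is good}.
\]
Let $\xi^s$ be the flow $\zeta^s$ transported to the torus by $(u,v)\mapsto(a_{n-1}u,\eps_nv)$ and extended by the identity. It is supported in the interior of $S_0$. Define
\[
\kappa_n:=A^t\circ\xi^{\lambda_t\delta_n}\circ A^{-t}\ \text{ on }S_t\quad(|t|\le N),\qquad\kappa_n:=\mathrm{id}\ \text{ outside }Z_n.
\]
Finally, let $Y_n$ be the union of the strips $S_t$ with $t$ good. Both $Y_n$ and $A(Y_n)$ avoid $Z_{<n}$. Since $Y_n\subset Z_n$, the sets $Y_n$ are pairwise disjoint.

\begin{lemma}\label{small}
The map $\kappa_nA\kappa_n^{-1}$ equals $A$ outside $Y_n$, and $\|\kappa_nA\kappa_n^{-1}-A\|_{C^1}\le C\delta_n$.
\end{lemma}

\begin{proof}
On $S_t$, for $-N\le t<N$, we have
\[
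\kappa_nA\kappa_n^{-1}=A\circ(A^t\xi^sA^{-t}),\qquad s=(\lambda_{t+1}-\lambda_t)\delta_n.
\]
Elsewhere $\kappa_nA\kappa_n^{-1}=A$, because $\lambda_{\pm N}=0$. Since $s=0$ unless $t$ is good, the first claim follows.

On its support, $A^t\xi^sA^{-t}$ is $\zeta^s$ read in an affine chart with linear part
\[
B=a_{n-1}\begin{pmatrix}1&\ell t/q\\0&1/q\end{pmatrix}.
\]
As $|t|\le q$, we have $\|B\|\le C$ and $\|B\|\,\|B^{-1}\|\le Cq$. So the $C^1$ distance from this map to the identity is at most $Cq|s|$. To conclude, note that $q|s|\le2q\delta_n/N\le8\delta_n$.
\end{proof}

\subsubsection{The limit map}

Put $\Gamma_n:=\kappa_1\circ\dots\circ\kappa_n$ and $f_n:=\Gamma_nA\Gamma_n^{-1}$, with $\Gamma_0=\mathrm{id}$. Then
\[
f_n=\Gamma_{n-1}(\kappa_nA\kappa_n^{-1})\Gamma_{n-1}^{-1}.
\]
The map $\Gamma_{n-1}$ is the identity outside $Z_{<n}$, in particular on $Y_n\cup A(Y_n)$. Therefore $f_n=f_{n-1}$ outside $Y_n$, while on $Y_n$ we have $f_{n-1}=A$ and $f_n=\kappa_nA\kappa_n^{-1}$. Since the $Y_n$ are disjoint, Lemma~\ref{small} gives
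\[
\|f_{n'}-f_n\|_{C^1}\le C\max_{j>n}\delta_j\qquad(n'>n\geq0).
\]
So $f_n$ converges in the $C^1$ topology to a map $f$ with $\|f-A\|_{C^1}\le C/n_0$. For large $n_0$, $f$ is an area-preserving twist diffeomorphism in the prescribed neighbourhood of $A$.

The natural lift of $\kappa_n$ changes $y$ by at most $2\eps_n$, and $\sum2\eps_n<1$. So the corresponding lifts $F_n$ of $f_n$ satisfy $|p_2F_n^j(z)-p_2(z)-j\alpha|\le2$ for all $z$ and $j$. This bound passes to the limit, and $\rho_V(F)=\{\alpha\}$.

Consider the distinct points $z^\pm:=(\pm a_0,0)$. Since $\kappa_n(\pm a_n,0)=(\pm a_{n-1},0)$, we have $z^\pm=\Gamma_n(\pm a_n,0)$ for every $n$. Fix $n$, and let $t\ge0$ be a good time of step $n$. For $0\le i\le t$, the points $f_n^i(z^\pm)=\Gamma_nA^i(\pm a_n,0)$ lie in $Z_{<n+1}$, because $\Gamma_n$ preserves this set. There $f=f_n$, since all later $Y_j$ avoid it. As $\Gamma_{n-1}$ is the identity on $S_t$,
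\[
f^t(z^\pm)=\Gamma_{n-1}\kappa_nA^t(\pm a_n,0)=A^t(\pm e^{\lambda_t\delta_n}a_n,0).
\]
The map $A$ preserves the lengths of horizontal segments, so $d(f^t(z^+),f^t(z^-))\le2a_{n-1}$. Letting $n\to\infty$, we see that $f$ is not distal.

Distality is invariant under topological conjugacy, so $f$ is not conjugate to any continuous $T_\rho$. Finally, it is shown in \cite[Section 3.3]{AL} that an area-preserving twist map with a single irrational vertical rotation number is distal whenever its invariant foliation is Lipschitz. Hence the foliation of $f$ is not Lipschitz. \qed

\end{document}
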